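# Bach-flat gradient Einstein-type manifolds with non-proper potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Catino, Mastrolia, Monticelli and Rigoli described the complete nondegenerate gradient Einstein-type manifolds with $B(\nabla f,\cdot)=0$ and proper potential $f$. When the Ricci term is present in the structure equation, we replace completeness and properness by a condition at one point of one level set. Examples show that properness cannot simply be omitted. For steady Ricci solitons we remove it altogether: every complete Bach-flat gradient steady Ricci soliton of dimension $m\ge4$ is Ricci-flat or the Bryant soliton.

## 1. Introduction and main results

Ricci solitons, Yamabe solitons and quasi-Einstein metrics are instances of one structure, introduced by Catino, Mastrolia, Monticelli and Rigoli [7]. A connected Riemannian manifold $(M,g)$ of dimension $m\geq3$, with scalar curvature $S$, is a *gradient Einstein-type manifold* if
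$$\alpha\operatorname{Ric}+\beta\operatorname{Hess}f+\mu\,df\otimes df=(\rho S+\lambda)g \tag{1.1}$$
for some $f,\lambda\in C^\infty(M)$ and constants $\alpha,\beta,\mu,\rho$. It is *nondegenerate* if $\beta\ne0$ and $\beta^2\neq(m-2)\alpha\mu$.

Let $B$ be the Bach tensor. The main theorem of [7] assumes that $M$ is complete, noncompact and nondegenerate, that $B(\nabla f,\cdot)=0$, and that $f$ is proper. It concludes that, near the regular level sets of $f$, the metric is locally a warped product with $(m-1)$-dimensional Einstein fibers. The method goes back to Cao and Chen [4], and properness serves to integrate by parts.

Properness is automatic for shrinking solitons, but not for steady ones. Cao, Catino, Chen, Mantegazza and Mazzieri [2] identified a complete Bach-flat steady soliton with the Bryant soliton assuming that $\operatorname{Ric}>0$ and that $S$ attains its maximum; these assumptions force $f$ to be proper. Without them, the classification is known under stronger conditions: local conformal flatness [3, 6], half conformal flatness in dimension four [9], and the vanishing of the Cao–Chen tensor $D$ [4, 5]. Andrade, Borges and Reis [1] obtained a local result for $\rho$-Einstein solitons on which $|\nabla f|$ is already constant along the level sets.

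Our first result applies to the general structure.

**Theorem 1.1.** *Let $(M,g)$ be a nondegenerate gradient Einstein-type manifold, not necessarily complete, with $\alpha\neq0$ and $B(\nabla f,\cdot)=0$. Let $\Sigma$ be a connected open subset of a level set of $f$, free of critical points. Assume that $|\nabla f|$ attains its supremum over $\Sigma$, or that $\Sigma$ is parabolic and $|\nabla f|$ is bounded on it.*

*Then $g$ is locally a warped product with $(m-1)$-dimensional Einstein fibers on the open set swept out by the integral curves of $\nabla f$ through $\Sigma$. If $g$ and $f$ are real analytic, the same holds around every regular point of $f$.*

If $f$ is proper, every component of every regular level set qualifies, and we recover the theorem of [7] for $\alpha\ne0$. In the analytic case, one local maximum of $|\nabla f|$ along one regular level set is enough. Some hypothesis of this kind is needed.

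**Proposition 1.2.** *There are Bach-flat nondegenerate gradient Einstein-type four-manifolds, with $\nabla f\neq0$ everywhere, that are nowhere locally warped products with three-dimensional Einstein fibers. One example is complete and has $\alpha=0$. Another is incomplete and has $\alpha\neq0$.*

So the theorem of [7] is false without properness. For Bach-flat steady solitons, that is, solutions of $\operatorname{Ric}+\operatorname{Hess}f=0$ with $B=0$, no substitute for properness is required. This is our main result.

**Theorem 1.3.** *A complete Bach-flat gradient steady Ricci soliton of dimension $m\geq4$ is either Ricci-flat or, up to scaling, isometric to the Bryant soliton.*

There is no assumption on the sign or the size of the curvature, on collapsing, or on the critical points of $f$. The case $m=3$ is in [2]. The proof uses the whole equation $B=0$. We do not decide whether properness can be dropped for all complete structures with $\alpha\neq0$; in particular, expanding solitons remain open.

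Section 2 fixes the notation. In Section 3 we write the Bach equation along the level sets of $f$. Sections 4 and 5 contain estimates on the region where $S$ is small. In Section 6 we bound the decay of $S$ along the flow of $-\nabla f$. The proofs of the three statements above are in Section 7.

## 2. Definitions and notation

We use the curvature conventions of [7] and put $n=m-1$. If $\alpha,\beta\ne0$, rescaling $f$ and renaming $\mu,\lambda$ reduces (1.1) to
$$\operatorname{Ric}+\operatorname{Hess}f+\mu\,df\otimes df=\lambda g .$$
Nondegeneracy then means $\kappa:=1-(n-1)\mu\neq0$. The tensor $D$ is
$$D_{ijk}=\frac{f_jf_{ik}-f_kf_{ij}}{n-1}+\frac{V_j\delta_{ik}-V_k\delta_{ij}}{n(n-1)},\qquad V_j=f_tf_{tj}-\Delta f\,f_j .$$
By [7, Section 6], the Cotton, Weyl and Bach tensors satisfy
$$C_{ijk}+f_tW_{tijk}=\kappa D_{ijk},\qquad (n-1)B_{ij}=\kappa D_{ijk,k}+\tfrac{n-2}{n-1}f_tC_{jit}-\mu f_tf_kW_{itjk}. \tag{2.1}$$
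The divergence of $B$ is a nonzero multiple of $(m-4)R_{ik}C_{ijk}$; see [4, Lemma 5.1] and [2, Section 4].

On the regular set of $f$ we write $\Sigma$ for the level set through a point, and
$$w=|\nabla f|,\qquad \nu=\nabla f/w,\qquad \pi=g-\nu\otimes\nu,\qquad a=\nabla^\Sigma\log w,\qquad b=\nu(\log w).$$
Let $h=\nabla\nu|_{T\Sigma}$, $H=\operatorname{tr}h$ and $\Phi=h-\frac Hn\pi$. Let $K$ be the traceless part of $R_\nu=R(\cdot,\nu,\cdot,\nu)$ on $T\Sigma$. A dot denotes $\nabla_\nu$ followed by projection to $T\Sigma$, and $\equiv$ denotes equality modulo multiples of $\pi$. Then $\nabla_\nu\nu=a$, and
$$\operatorname{Hess}f=w\,(h+a\otimes\nu+\nu\otimes a+b\,\nu\otimes\nu).$$
We shall use the Riccati equation and, for functions $u$, a commutation rule:
$$\dot h+h^2+R_\nu=\nabla^\Sigma a-a\otimes a,\qquad \nabla^\Sigma\dot u=(\nabla^\Sigma u)^{\displaystyle\cdot}+h\nabla^\Sigma u+\dot u\,a. \tag{2.2}$$

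For a complete gradient steady Ricci soliton which is not Ricci-flat, we need four known facts.

* **(F1)** $S>0$ and, after scaling, $S+w^2=1$ [8, 11]. We always use this normalization.
* **(F2)** $\operatorname{vol}B_r(o)\le ce^{c\sqrt r}$ for some $c>0$ and all large $r$ [13].
* **(F3)** $g$ and $f$ are real analytic in harmonic coordinates [12].
* **(F4)** If $m\ge4$ and $D=0$, the soliton is the Bryant soliton up to scaling ([4] for $m=4$, [5] for $m\geq5$).

## 3. The Bach tensor and the level sets of $f$

The first identity below is the divergence formula of [4] and [7], read on a single level set.

**Lemma 3.1.** *If $\alpha\ne0$, the structure is nondegenerate and $B(\nabla f,\cdot)=0$, then at regular points*
$$\operatorname{div}_\Sigma(w^2a)=\tfrac n{n-1}w^2|\Phi|^2, \tag{3.1}$$
$$\dot a=\tfrac{2n}{n-1}\Phi a-(H+2b)a. \tag{3.2}$$

*Proof.* Inserting the expression for $\operatorname{Hess}f$ in the definition of $D$ gives
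$$\frac{D_{ijk}}{w^2}=\frac{\Phi_{ik}\nu_j-\Phi_{ij}\nu_k}{n-1}+\frac{\nu_i(\nu_ja_k-\nu_ka_j)}n+\frac{a_j\pi_{ik}-a_k\pi_{ij}}{n(n-1)}. \tag{3.3}$$
Put $T_{ij}=w^{-2}D_{ijk,k}$. We differentiate using $\nu_{j,k}=h_{jk}+a_j\nu_k$, together with $\operatorname{div}X=\operatorname{div}_\Sigma X-\langle X,a\rangle$ for tangent $X$. The result is
$$\begin{aligned}
n\,T(\nu,\nu)&=\operatorname{div}_\Sigma a+2|a|^2-\tfrac n{n-1}|\Phi|^2,\\
n\,T(\nu,\cdot)|_{T\Sigma}&=\tfrac{2n}{n-1}\Phi a-(H+2b)a-\dot a,\\
(n-1)\,T|_{T\Sigma}&\equiv\Phi^2-\dot\Phi-\big(2b+\tfrac{n-1}nH\big)\Phi+\tfrac1n\nabla^\Sigma a-\tfrac{n-2}n\,a\otimes a .
\end{aligned}\tag{3.4}$$
By (2.1) and skew-symmetry, $(n-1)f_iB_{ij}=\kappa f_iD_{ijk,k}$. Hence the first two lines of (3.4) vanish. ∎

From here to the end of Section 6, $(M,g,f)$ is a complete Bach-flat steady soliton with $m\geq4$ which is not Ricci-flat. Put
$$N=|\operatorname{Ric}|,\qquad Q=\frac{|\Phi|^2}{n-1}-\frac{3n+1}{2n}|a|^2 .$$
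By (F1) and $\Delta f=-S$,
$$\nabla S=-2w^2(a+b\nu),\qquad H=w-w^{-1}-b .$$
On $\{S\le\frac12\}$, the function $N$ is comparable to $|\Phi|+|a|+|b|+S$. There we also have $w=1+O(N)$ and $H=-S-b+O(N^2)$.

**Lemma 3.2.** *On $\{S\le\frac12\}$, with implied constants depending only on $n$,*
$$\dot H=wb-\frac{H^2}n+\frac{|\Phi|^2}{n-1}-3|a|^2,\qquad \dot b=\frac bw+\frac{H^2}n-Q+\frac{3n-1}{2n}|a|^2, \tag{3.5}$$
$$\nabla^\Sigma b=\tfrac{3n-1}{n-1}\Phi a-\big(\tfrac{n-1}nH+b\big)a, \tag{3.6}$$
$$\operatorname{Ric}_\Sigma+\tfrac1n\nabla^\Sigma a=O(N+N^2), \tag{3.7}$$
$$\nabla^\Sigma Q=\tfrac{3n-1}{n-1}\Phi a+\tfrac{(n-5)S-6b}{n}\,a+O(N^2|a|). \tag{3.8}$$
*If $n\geq4$, then also*
$$\tfrac12(|\Phi|^2)^{\displaystyle\cdot}=\tfrac{n-1}nw|a|^2-\big(1-\tfrac2{n(n-1)}\big)H|\Phi|^2+O\big(|\Phi|^3+|b||\Phi|^2+|\Phi||a|^2\big). \tag{3.9}$$

*Proof.* Trace the Riccati equation, using (3.1) and $\operatorname{Ric}(\nu,\nu)=-wb$. This gives $\dot H$, and $\dot b$ follows from $H=w-w^{-1}-b$. The commutation rule for $u=\log w$, together with (3.2), gives (3.6).

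By (2.1) and (3.3), for tangent $X,Y$,
$$C(X,Y,\nu)=wK(X,Y),\qquad C(\nu,\nu,X)=\tfrac{w^2}n\langle a,X\rangle .$$
Thus the tangential part of $B=0$ and the Riccati equation read
$$\begin{aligned}
\dot\Phi&\equiv(n-2)K+\tfrac1n\nabla^\Sigma a+\Phi^2-\tfrac{n-2}n\,a\otimes a-\big(2b+\tfrac{n-1}nH\big)\Phi,\\
\dot\Phi&\equiv-K+\nabla^\Sigma a-\Phi^2-a\otimes a-\tfrac2nH\Phi .
\end{aligned}\tag{3.10}$$
Since $\operatorname{div}_\Sigma a=O(N^2)$, these imply
$$K=\tfrac1n\nabla^\Sigma a+O(N^2),\qquad \dot\Phi=\tfrac{n-1}n\nabla^\Sigma a+O(N^2).$$
The Gauss equation now gives (3.7).

Next apply the commutation rule to $u=b$, and compute modulo $O(N^2|a|)$. We have $\nabla^\Sigma H=2a+O(N|a|)$, so (3.5) and (3.6) show that the left side is
$$-\nabla^\Sigma Q+\tfrac{3n-1}{2n}\nabla^\Sigma|a|^2+\tfrac{3n-1}{n-1}\Phi a+\big(\tfrac{5-n}nH-2b\big)a .$$
Both $\dot H$ and $\dot b$ equal $b+O(N^2)$, and $\dot\Phi a=\frac{n-1}{2n}\nabla^\Sigma|a|^2$ up to the same error as before. So the right side is
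$$\tfrac{3n-1}{2n}\nabla^\Sigma|a|^2-\tfrac{n-1}n\,b\,a .$$
Comparing the two sides proves (3.8).

Finally, eliminating $\nabla^\Sigma a$ from (3.10) gives
$$(n-1)\dot\Phi\equiv(n-1)^2K+(n+1)\Phi^2-(n-3)\,a\otimes a-\big(2nb+(n-1-\tfrac2n)H\big)\Phi .$$
If $n\ge4$, then $\operatorname{div}B=0$ yields $f_{ik}C_{ijk}\nu_j=0$, that is, $\langle K,\Phi\rangle=\frac wn|a|^2$. Taking the inner product of the last display with $\Phi$ proves (3.9). ∎

## 4. Curvature estimates where $S$ is small

We use the measure $d\mathfrak m=w\,d\mathrm{vol}$. The $\mathfrak m$-divergence of a tangent field $X$ is $\operatorname{div}_\Sigma X$, and that of $u\nu$ is $\dot u-Su/w$. Both integrate to zero for Lipschitz data with compact support in the regular set.

**Lemma 4.1.** *There are $\epsilon_0,C>0$ such that $N\le CS$ on $\{S\le\epsilon_0\}$.*

*Proof.* We prove weighted $L^j$ estimates and let $j\to\infty$. In this proof $C$ depends only on $n$.

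Fix $0<\delta<\epsilon\le\frac12$, and let $j=2k$ be large, depending on $\delta$. Choose a Lipschitz function $0\le\varphi\le1$, equal to $1$ on $B_j(o)$ and to $0$ outside $B_{2j/\delta}(o)$, with $|\nabla\varphi|\le\delta/j$. Put
$$S_\delta=S+\delta,\qquad\psi=\Big(\frac1{S_\delta}-\frac1\epsilon\Big)_+,\qquad\Theta=(\psi\varphi)^j,\qquad\omega=\frac{S_\delta}\varphi,\qquad\|u\|^j=\int|u|^j\Theta\,d\mathfrak m .$$
Where $\Theta>0$, we have $\delta\le S_\delta\le\min(\epsilon,\omega)$ and
$$\nabla\log\Theta=j\sigma(a+b\nu)+O(\omega)$$
for a function $\sigma\geq2w^2/S_\delta\geq1/S_\delta$.

*Step 1: the estimate for $b$.* Integrate the divergence of $S_\delta b^{j-1}\Theta\,\nu$. Since $|\dot b|\le C(|b|+N^2)$, we obtain
$$\int b^j\Theta\,d\mathfrak m\le C\int b^{j-2}\big(\omega|b|+\epsilon N^2\big)\Theta\,d\mathfrak m .$$
Hölder's inequality gives
$$\|b\|\le C\big(\|\omega\|+\sqrt\epsilon\,\|N\|\big). \tag{4.1}$$

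*Step 2: the estimate for $Q_+$.* By (3.1) and (3.8), the divergence of $Q_+^{k-1}\Theta\,w^2a$ is at least $w^2\Theta$ times
$$Q_+^k+jQ_+^{k-2}|a|^2\Big(\frac{Q_+}{S_\delta}-C(N+N^2)\Big)-CQ_+^{k-1}\omega N .$$
Let $P=S_\delta(N+N^2)$, so that $P\le\omega N+\epsilon N^2$. The middle term is negative only where $Q_+\le CP$, and there it is at least $-j\delta^{-2}(CP)^k$. For large $j$ we have $(j\delta^{-2})^{1/k}\le2$. Integration and Hölder's inequality therefore give
$$\|\sqrt{Q_+}\|^2\le C\big(\|\omega\|\|N\|+\epsilon\|N\|^2\big). \tag{4.2}$$

*Step 3: the estimate for $a$.* Let $U=\sqrt{Q_+}+|b|+\omega$, so that $N\le C(|a|+U)$. For a constant $L=L(n)\geq1$ to be chosen, put
$$F_\pm=(|a|\pm Lb)_+,\qquad G=F_+^{j-1}-F_-^{j-1},\qquad\Xi=F_+^{j-2}+F_-^{j-2}.$$
Note that $bG\geq0$. By (3.2), the divergence of $G\Theta\nu$ is at least $\Theta I$, where
$$I=(j-1)\,\Xi\,\big(L\dot b-CN|a|\big)+\frac{j\,bG}{S_\delta}-C\omega|G| .$$

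Consider first the set where $|a|\geq8LU$. There $N\le C|a|$, $|G|\le2|a|\Xi$ and, by (3.5), $\dot b\geq b/w+\frac34|a|^2$. These constants do not depend on $L$, so we can fix $L$ such that
$$I\geq(j-1)\,\Xi\,\big(3|a|^2+Lb/w\big)+j\,bG/S_\delta .$$
There are two cases.

* If $Lb\geq-|a|^2$, then $I\geq\Xi|a|^2\geq|a|^j$.
* If $Lb<-|a|^2$, then $L|b|>\delta|a|$, so $F_-\geq(1+\delta)F_+$. For large $j$ this gives $|G|\geq\frac14|a|\Xi$. Since $|a|\geq8LS_\delta$, we get $bG/S_\delta\geq2L|b|\Xi$, and again $I\geq|a|^j$.

On the set where $|a|<8LU$, we have $N+F_\pm\le CU$ and $|\dot b|\le CU^2/\delta$. Hence, on both sets,
$$I\geq|a|^j-j\delta^{-1}(CU)^j .$$
Integrating gives $\|a\|\le C\|U\|$.

*Conclusion.* Combining this with (4.1) and (4.2),
$$\|N\|\le C\big(\|\omega\|+\sqrt{\|\omega\|\|N\|}+\sqrt\epsilon\,\|N\|\big).$$
Fix $\epsilon=\epsilon(n)$ small. Since $\omega\psi\varphi\le1$, we obtain
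$$\|N\|\le C\|\omega\|\le C\big(\operatorname{vol}B_{2j/\delta}(o)\big)^{1/j}.$$
Letting $j\to\infty$ and using (F2), we find $N\psi\le C$ on $M$. Now let $\delta\to0$ and take $\epsilon_0=\epsilon/2$. ∎

In particular, $|\nabla\log S|\le C_0$ on $\{S\le\epsilon_0\}$ for some $C_0>0$. From now on, $o(1)$ denotes a quantity whose modulus has supremum over $\{S\le\epsilon\}$ tending to zero with $\epsilon$, and $o(S)=S\,o(1)$.

The next proof adapts the Cheng–Yau gradient estimate [10] to the level sets.

**Lemma 4.2.** $|a|=o(S)$.

*Proof.* Let $S(p)=s_0$ be small, and put $\varrho=\log(1/s_0)/(2C_0)$. The closed intrinsic ball $\mathcal B\subset\Sigma$ of center $p$ and radius $\varrho$ is compact, and $S\le\sqrt{s_0}$ on it. All derivatives below are taken on $\Sigma$.

Set $u=\log S$ and $G=|\nabla u|^2\le C_0^2$, so that $a=-S\nabla u/(2w^2)$. By (3.7), the Bakry–Émery tensor of $\mathcal L=\Delta-\frac1n\nabla_a$ is $O(S)$. By (3.1),
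$$\Delta u=-G-\frac{2n\,w^2|\Phi|^2}{(n-1)S}.$$
Hence $|\nabla^2u|^2\geq G^2/n$. Moreover,
$$|\nabla a|\le CS(1+|\nabla^2u|),\qquad\big|\nabla|\Phi|^2\big|\le CS^2(1+|\nabla^2u|),$$
where the second bound uses (3.8). Thus $|\nabla(\mathcal Lu+G)|\le CS(1+|\nabla^2u|)$, and Bochner's formula gives
$$\mathcal LG\geq G^2/n-C|\nabla G|-CS .$$

Let $d$ be the intrinsic distance from $p$. The weighted Laplacian comparison theorem [15] gives $\mathcal L(d^2)\le C(1+d)$ in the barrier sense. The function $G-(C_0^2+1)d^2/\varrho^2$ attains its maximum over $\mathcal B$ at an interior point $p'$. There, by Calabi's barrier argument, $|\nabla G|\le C/\varrho$ and $\mathcal LG\le C/\varrho$. Therefore
$$G(p)^2\le G(p')^2\le C\big(\varrho^{-1}+\sqrt{s_0}\big),$$
which tends to zero with $s_0$. ∎

## 5. The gradient lines of $S$ on the level sets

The vector field $2w^4a=w^2\nabla w^2-\langle\nabla w^2,\nabla f\rangle\nabla f$ is analytic by (F3). So $a$ either vanishes identically or is nonzero on a dense open set.

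**Lemma 5.1.** *Suppose that $a$ does not vanish identically. Then $b=o(S)$. If $n=3$, there are also $c,\epsilon>0$ such that $|\Phi|\geq cS$ on $\{S<\epsilon\}$.*

*Proof.* Fix a small $\epsilon_1$. A *descent* is an integral curve of $w^2a=-\frac12\nabla^\Sigma S$, with parameter $\tau\geq0$, starting in $\Omega=\{S<\epsilon_1,\ a\neq0\}$. It exists for all $\tau\ge0$, and along it $S$ decreases strictly to a limit $S_\infty$.

Put $z=-2b/S$, which is bounded by Lemma 4.1. By (3.6), (3.8) and Lemma 4.2, along a descent
$$\frac{db}{dS}=O(S),\qquad\frac{dQ}{dS}=\frac{5-n-3z}{2n}\,S+O(\sqrt{Q_+})+o(S). \tag{5.1}$$
We take $\epsilon_1$ so small that the last term has modulus at most $S/(16n)$. In particular $Q$ has a limit $Q_\infty$. Since $\int|a|^2d\tau<\infty$ and $Q\geq-C|a|^2$, we have $Q_\infty\geq0$.

Call a descent *exceptional* if $S_\infty>0$ and $|5-n-3z|\geq\frac14$ along it.

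*Step 1: the initial points of non-exceptional descents are dense in $\Omega$.* Let $s(\tau)$ be the arclength, and put
$$J(\tau)=\exp\int_0^\tau\tfrac n{n-1}w^2|\Phi|^2 .$$
The descents issuing from a small piece of a hypersurface $\{S=\mathrm{const}\}$ are disjoint. By (3.1), $J$ is the $\mathfrak m$-Jacobian of their flow. By (F2), $e^{-\eta\operatorname{dist}(o,\cdot)}$ is integrable on $M$ for all $\eta>0$. So almost all of these descents satisfy
$$\int_0^\infty Je^{-\eta s}\,d\tau<\infty\qquad\text{for every }\eta>0. \tag{5.2}$$

We show that an exceptional descent violates (5.2). Put $u=S-S_\infty$. If $Q_\infty=0$, then (5.1) shows that $dQ/dS$ is eventually bounded away from zero. So, whatever the value of $Q_\infty$, one of two alternatives holds for some $c>0$ and all large $\tau$.

* *$Q\le-cu$.* Then $|a|^2\geq c'u$, so $|ds/du|\le C/\sqrt u$ and $s$ is bounded. Since $J\geq1$, (5.2) fails.
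* *$Q\geq cu$.* Then $J\geq c'\exp(c'\int_0^\tau u)$. Also
$$s'\le\sqrt{-u'}\le-(1+\tau)u'+(1+\tau)^{-1},$$
whence $s\le u(0)+\int_0^\tau u+\log(1+\tau)$. For small $\eta$ we get $Je^{-\eta s}\geq c''(1+\tau)^{-\eta}$, and (5.2) fails.

*Step 2: $z=o(1)$.* By (3.5) and Lemma 4.1,
$$\dot z=z-z^2+O(S).$$
Suppose there are points at which $S\to0$ and $z\to z_0\neq0$. Along the integral curves of $\nu$ through them, $S\to0$ uniformly on bounded intervals. So $z$ converges to a bounded solution of $\dot z=z-z^2$ on $[0,\infty)$ with initial value $z_0$. Boundedness forces $z_0>0$, and the solution then tends to $1$.

Hence there are nonempty open sets on which $z>0.9$ and $S$ is as small as we wish. Consider a descent starting in such a set, at the value $S=s_0$. By (5.1), $b\le-0.4s_0$ along it, so $z\geq0.8s_0/S\geq0.8$. Since $z$ is bounded, $S_\infty>0$. Also $5-n-3z\le-0.4$. All these descents are therefore exceptional, contrary to Step 1.

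*Step 3: the case $n=3$.* By Step 2, after decreasing $\epsilon_1$, every non-exceptional descent has $S_\infty=0$ and satisfies
$$dQ/dS\geq S/4-C\sqrt{Q_+}.$$
For a small constant $c>0$, the function $Q-cS^2$ is thus strictly increasing in $S$ wherever it is nonpositive. It tends to zero as $S\to0$, so it is never negative. By Step 1 and continuity, $Q\geq cS^2$ on $\{S<\epsilon_1\}$. Since $|\Phi|^2\geq2Q$, the lemma follows. ∎

## 6. Decay of $S$ along the flow

Let $\phi_t$ be the flow of $-\nabla f$, which is complete because $w\le1$. The next lemma holds on every complete steady soliton normalized by (F1). It rests on Perelman's monotonicity of the reduced volume [14, Section 7]. As we have no curvature bound, we include the computation.

**Lemma 6.1.** *Suppose that $S(\phi_tp)\geq\gamma/(t+t_0)$ for all $t\geq0$ and all $p$ in a nonempty open subset of $\{w>0\}$, where $\gamma,t_0>0$. Then $\gamma\le n/2$.*

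*Proof.* Taking the infimum over curves $c:[0,t]\to M$ from $o$ to $y$, define
$$\ell(y,t)=\inf_c\frac1{2\sqrt t}\int_0^t\sqrt s\,\big(|c'+\nabla f|^2+S\big)\,ds .$$
We first show that
$$\int_Me^{-\ell(\cdot,t)}\,d\mathrm{vol}\le(4\pi t)^{m/2}. \tag{6.1}$$
Use $\sigma=\sqrt s$ as parameter, and let subscripts denote derivatives. By (F1), the functional becomes
$$l(\sigma)=\frac1{2\sigma}\int_0^\sigma\big(\tfrac12|c_\sigma|^2-2f\big)+f(c(\sigma))+\frac{\sigma^2}3 .$$
Since $f$ is Lipschitz and $M$ is complete, minimizers exist. They solve $\nabla_\sigma c_\sigma=-2\nabla f$. Differentiating $2\sigma l$ twice along a solution gives
$$(\sigma^2l_\sigma)_\sigma=\sigma^2(f_{\sigma\sigma}+2).$$

Let $\mathcal J$ be the Jacobian of the map sending the initial velocity $\xi\in T_oM$ to $c(\sigma)$, and put $\theta=(\log\mathcal J)_\sigma$. While $c$ minimizes, the Jacobi equation gives
$$\theta_\sigma+\theta^2/m\le-\operatorname{Ric}(c_\sigma,c_\sigma)-2\Delta f=f_{\sigma\sigma}+2 .$$
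Thus $(\sigma^2\theta)_\sigma\le m+(\sigma^2l_\sigma)_\sigma$, and so $\theta\le m/\sigma+l_\sigma$. Hence $\sigma^{-m}\mathcal Je^{-l}$ is nonincreasing, with initial value $e^{-|\xi|^2/4}$. The area formula proves (6.1).

Now choose a small compact piece $\mathcal H$ of a level set of $f$ inside the given open set. Let $p\in\mathcal H$, $t\geq2$ and $t\le\tau\le t+\sqrt t$. Join $o$ to $\phi_1p$ during $[0,1]$, at uniformly bounded cost. Then follow $s\mapsto\phi_{\vartheta(s)}p$, where $\vartheta:[1,t]\to[1,\tau]$ is increasing and affine. Since $0\le\vartheta'-1\le2/\sqrt t$,
$$\ell(\phi_\tau p,t)\le C+\frac1{2\sqrt t}\int_0^\tau\sqrt s\,S(\phi_sp)\,ds .$$
The map $(p,\tau)\mapsto\phi_\tau p$ is injective, with Jacobian $w(p)\exp\int_0^\tau S(\phi_sp)\,ds$. Moreover,
$$\int_0^\tau S(\phi_sp)\,ds-\ell(\phi_\tau p,t)\geq\int_0^\tau\Big(1-\frac12\sqrt{\frac st}\Big)\frac{\gamma\,ds}{s+t_0}-C\geq\gamma\log t-C'.$$
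Integrating over $\mathcal H\times[t,t+\sqrt t]$ and using (6.1), we get $t^{\gamma+1/2}\le Ct^{m/2}$ for all large $t$. ∎

## 7. Proof of the main theorems and examples

*Proof of Theorem 1.1.* By (3.1), $w^2$ is subharmonic on $\Sigma$. Either hypothesis makes it constant, so $a=0$ on $\Sigma$. Equation (3.2) is a linear homogeneous ODE for $a$ along the integral curves of $\nu$. Hence $a=0$ on the open set which they sweep out, and there $\Phi=0$ by (3.1).

On this set $\operatorname{Ric}(\nu,\cdot)|_{T\Sigma}=-wa=0$, so the Codazzi equation shows that $H$ is locally constant on the level sets. Locally, therefore,
$$g=dr^2+\chi(r)^2g_\Sigma,\qquad f=f(r).$$
The $(\nu,\nu)$ component of the structure equation shows that $\lambda$ depends only on $r$. The tangential components then show that $\operatorname{Ric}_\Sigma$ is a constant multiple of $g_\Sigma$.

In the analytic case, the analytic field $w^4a$ vanishes on an open set, hence on $M$. The same argument then applies at every regular point. ∎

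*Proof of Theorem 1.3.* Assume that the soliton is not Ricci-flat. If $a$ vanishes identically, then $\Phi=0$ by (3.1). So $D=0$ by (3.3), and (F4) concludes the proof.

Suppose instead that $a$ does not vanish identically. By Lemmas 4.1, 4.2 and 5.1, we have $\Phi=O(S)$ and $|a|+|b|=o(S)$. Where $S$ is small, put
$$v=2(w-H-1),\qquad x=\sqrt{\tfrac n{n-1}}\,\frac{|\Phi|}v .$$
Then $v=S+o(S)$, $H=-v+o(S)$, and $x$ is bounded. Let a prime denote the derivative along $\phi_t$, so that $u'=-w\dot u$. By (3.5),
$$(1/v)'=\tfrac2n\big(1-x^2+o(1)\big). \tag{7.1}$$

*Claim: for all $\eta,\epsilon>0$, there is a point with $S<\epsilon$ and $x<\eta$.*

Otherwise $x\geq\eta$ on $\{S<\epsilon\}$, for some $\eta\in(0,1)$ and $\epsilon>0$. After decreasing $\epsilon$, we have on this set
$$(1/v)'\le\tfrac2n(1-\eta^2/2),\qquad(1-\eta^2/4)\,v\le S\le2v .$$
Let $p$ range in a relatively compact open subset of $\{w>0\}$. Integrate over each maximal time interval during which $S(\phi_tp)<\epsilon$; such an interval begins at $t=0$ or at a point where $S=\epsilon$. For some $t_0$ and all $t\geq0$, this gives
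$$S(\phi_tp)\geq\frac{\gamma}{t+t_0},\qquad\gamma=\frac n2\cdot\frac{1-\eta^2/4}{1-\eta^2/2}>\frac n2 .$$
This contradicts Lemma 6.1 and proves the claim.

If $n=3$, the claim contradicts Lemma 5.1.

Let $n\geq4$. Fix a small $\eta$, and then a small $\epsilon$. On the set $\{S<\epsilon,\ x<\eta\}$, equations (7.1), (3.2) and (3.9) give
$$\begin{aligned}
v'&=-\big(\tfrac2n+O(\eta)\big)v^2,\\
(|a|^2)'&=-\big(2+O(\eta)\big)v|a|^2,\\
(|\Phi|^2)'&\le-|a|^2-\big(2-\tfrac4{n(n-1)}+O(\eta)\big)v|\Phi|^2 .
\end{aligned}$$
In particular, $v'<0$ and
$$(x^2)'\le-\big(2-\tfrac4{n-1}+O(\eta)\big)vx^2\le0 .$$
By the claim and the density of $\{a\neq0\}$, there is a point with $S<\epsilon/4$, $x<\eta$ and $a\neq0$. Since $v/2\le S\le2v$, its trajectory stays in $\{S<\epsilon,\ x<\eta\}$ for all $t\geq0$. Along it $a$ never vanishes, and $\int_0^\infty v\,dt=\infty$ by (7.1).

The nonnegative function $Y=v|\Phi|^2/|a|^2$ satisfies
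$$Y'\le-v-\Big(\frac{2(n-3)}{n(n-1)}+O(\eta)\Big)vY\le-v .$$
So $Y$ becomes negative in finite time. This contradiction completes the proof. ∎

*Proof of Proposition 1.2.* In dimension four, a locally conformally Einstein metric is Bach-flat. A warped product with three-dimensional Einstein fibers has $W=0$. It therefore suffices to find structures that are locally conformal to $\mathbb S^2\times\mathbb S^2$ or $\mathbb H^2\times\mathbb H^2$ with factors of equal curvature, since these are Einstein and have nowhere vanishing Weyl tensor.

On $\mathbb R^2\times\mathbb S^2$ take
$$g=dt^2+dr^2+\cosh^2r\;g_{\mathbb S^2},\qquad f=t .$$
This metric is complete and $\operatorname{Hess}f=0$. So (1.1) holds with $(\alpha,\beta,\mu,\rho)=(0,1,0,0)$ and $\lambda=0$, and the structure is nondegenerate. By Mercator's projection, $(\cosh r)^{-2}g$ is locally the product of two unit spheres.

On $\{(r,f,x,y)\in\mathbb R^4:r>0\}$ take
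$$g_0=dr^2+r^2df^2+e^{2f}dx^2+e^{-2f}dy^2,\qquad g=e^fg_0 .$$
The function $f$ is harmonic for the flat metric $dr^2+r^2df^2$, and the warped product formulas give $\operatorname{Ric}_{g_0}=-2\,df\otimes df$. By the formulas for a conformal change,
$$\operatorname{Ric}_g+\operatorname{Hess}_gf+\tfrac52\,df\otimes df=\lambda g$$
for some function $\lambda$. This structure is nondegenerate, with $\alpha=1$. Setting $\xi=f-\log r$ and $\zeta=-f-\log r$, we find
$$r^{-2}g_0=\big(\tfrac12d\xi^2+e^{2\xi}dx^2\big)+\big(\tfrac12d\zeta^2+e^{2\zeta}dy^2\big),$$
which is the product of two hyperbolic planes of curvature $-2$. ∎
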